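\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Rew}{\mathrm{Rew}}
\newcommand{\Fee}{\mathrm{Fee}}
\newcommand{\Wel}{\mathrm{Wel}}
\newcommand{\Gain}{\mathrm{Gain}}

\title{Dynamic Posted-Price Mechanisms for Far-Sighted Miners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Incentive guarantees for blockchain transaction fee mechanisms usually assume that a miner cares only about the current block. A miner who expects to mine again, however, can pay for fake transactions today in order to raise the fees she collects tomorrow. Ferreira, Moroz, Parkes and Stern asked whether a fee mechanism can withstand such a miner. We show that it can, and we determine the welfare cost up to a constant factor.

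For every $\beta<1$, we give a prior-free dynamic posted-price mechanism in which a coalition with at most a $\beta$ fraction of the mining power gains only $\tilde O(T^{2/3})$ over $T$ blocks by manipulating bids and block contents in any way. The mechanism is truthful for bidders, and its price converges almost surely for every continuous demand curve. With large blocks, it pays miners at least the market-clearing revenue out of fees alone, and it obtains $86\%$ of the optimal welfare for $\beta=1/3$ and $78\%$ for $\beta=1/2$. In general, the best possible fraction is $1/(1+\Theta(\log\frac1{1-\beta}))$: we prove a matching bound for all truthful mechanisms with these guarantees for miners.

The mechanism burns a share of the fees that varies with the number of empty slots. A fixed share would not work. If posted prices converge and miners receive a fixed positive share of the fees, then a far-sighted miner of any fixed size reduces the best possible fraction to $\Theta(1/\log H)$ for values in $[1,H]$.
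\end{abstract}

\section{Introduction}

Transaction fees allocate scarce block space, and they pay the miners who secure a blockchain. Bitcoin sets fees through a first-price auction, which forces users to guess what others will bid. Ethereum's EIP-1559~\cite{eip} instead computes a base price from past blocks. Ferreira, Moroz, Parkes and Stern~\cite{fmps} studied this idea in its pure form, the \emph{dynamic posted-price mechanism}. Their main mechanism is truthful for bidders and pays all fees to miners. Under concavity and Lipschitz assumptions, its expected price update converges to a price that obtains $1/4$ of the optimal welfare.

Like most of the theory of transaction fee mechanisms~\cite{r21,cs,crs}, these results assume \emph{myopic} miners. The assumption matters most when prices are learned from past blocks. Suppose a block has $m$ slots, about $(1-\beta/2)m$ bidders per block value a slot at roughly $H\gg1$, and many more value it at roughly $1$. A rule that converges to the market-clearing price charges about $1$. Now let a miner with a $\beta$ fraction of the mining power add about $\beta m/2$ high fake bids per block. The price rises to about $H$. She pays $\beta mH/2$ per block and collects $\beta mH$ on average. The attack is profitable for every $\beta>0$ once $H$ is large.

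There are two simple defenses, and both are costly. The protocol can burn all fees, but then it must pay miners by some other means. Or it can charge the monopoly price, which may lose all but an $O(1/\log H)$ fraction of the welfare. The first open question of~\cite{fmps} asks for bounds on what non-myopic miners can gain, and for rules that are robust to them.

We answer this question. Call a mechanism \emph{$\beta$-robust} if no coalition with at most a $\beta$ fraction of the mining power can increase its long-run average payoff. Call it \emph{$\theta$-funded} if it pays miners at least a $\theta(1-1/\sqrt m)$ fraction of the market-clearing revenue. Section~\ref{sec:model} gives the formal definitions.

\begin{theorem}[Main result]\label{thm:main}
Let $m\ge2$ and $\beta,\theta\in(0,1]$, with $b:=\theta\beta<1$. Let $\ell:=\ln\frac1{1-b}$, and let $\omega\in(0,\ell]$ solve $\omega e^{1+\omega}=\frac b{1-b}$.
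\begin{enumerate}
\item[(a)] There is a posted-price mechanism that is truthful, self-financing, stable, $\beta$-robust and $\theta$-funded, with welfare ratio at least $\frac{1-1/\sqrt m}{1+\omega}$.
\item[(b)] If $m$ and $H$ are large enough, every truthful, self-financing, $\beta$-robust and $\theta$-funded mechanism has welfare ratio at most $\frac1{1+\theta^2\ell/50}$.
\item[(c)] Fix any $\delta\in(0,1]$. Among stable, $\beta$-robust posted-price mechanisms that pay miners a $\delta$ fraction of the fees, the best welfare ratio is $\Theta(1/\log H)$ as $H\to\infty$.
\end{enumerate}
\end{theorem}

For $b=1/10$, $1/3$ and $1/2$, the factor $1/(1+\omega)$ exceeds $0.96$, $0.86$ and $0.78$. The theorem allows $\beta=1$ when $\theta<1$. Thus, even if all miners collude forever, a blockchain with large blocks can pay them half of the market-clearing revenue and keep $78\%$ of the optimal welfare.

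As in~\cite{fmps}, each bidder is interested in a single block, and miners neither fork the chain nor make side contracts with bidders. Our bound on a miner's gain per block tends to zero but is not exactly zero. Proposition~\ref{prop:exact} shows that this is unavoidable for stable posted prices.

\subsection{Brief technical overview}

\noindent\textbf{What must miners be paid?} Take $\theta=1$ and ignore random fluctuations. Suppose $D(q)\le m$ bidders are willing to pay $q$. A miner can make $q$ the market-clearing price by buying the other $m-D(q)$ slots, for a net payoff of
\[
\beta qm-q(m-D(q))=q\,\bigl(D(q)-(1-\beta)m\bigr).
\]
This is the profit of a monopolist who serves the demand left over after the other miners have sold their capacity. Every robust and funded mechanism must give her this much when she is honest. It cannot tell her from the other miners, so it must pay the miners as a whole $1/\beta$ times as much.

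\smallskip\noindent\textbf{How does the mechanism work?} It pays exactly this amount. Miners share a pool that receives nothing for the first $(1-\beta)m$ slots sold and $q/\beta$ for each further slot. A fake bid costs $q$ and returns at most $\beta\cdot q/\beta=q$, so it is never profitable at the current price. It can still move future prices. But the update rule already seeks the price that maximizes the pool, so a miner can gain only by correcting the rule's estimation error. The pool is positive only when blocks are more than a $1-\beta$ fraction full, which keeps the maximizing price low enough for good welfare.

\smallskip\noindent\textbf{Why must the burned share vary?} If miners get a fixed share of the fees, then removing a small fraction of the bidders who accept the price cannot reduce the fees by much. Otherwise a miner would impersonate those bidders. We start from a demand on which the price has to be high, and remove bidders a few at a time. The price stays high until almost all of the remaining welfare lies below it.

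\subsection{Related work}

The model follows~\cite{fmps}, and we use their random allocation rule. The closest design is that of Basu et al.~\cite{basu}. They average rewards over many blocks, charge for unfilled slots, and observe that a miner then recovers only her share of a fake fee. Our pool builds on these ideas. Their incentive guarantees, for bidders and for miners, are approximate and hold as the market grows. Ours make no assumption on the number of bidders or the shape of the demand curve. Roughgarden~\cite{r20} discusses paying fees forward and long-run miner collusion. Coalitions that receive a fraction of the miner revenue also appear in the single-block models of~\cite{scw,wsc}. Lavi et al.~\cite{lsz} remove the incentive to manipulate by charging the monopoly price, and Ganesh et al.~\cite{gtw} let the miner choose the reserve price. Our update rule applies the same principle to a different objective.

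Azouvi et al.~\cite{azouvi} and Hougaard and Pourpouneh~\cite{hp} give far-sighted attacks on EIP-1559. Gafni and Yaish~\cite{gy} study how a non-myopic miner should schedule transactions. Babaioff and Nisan~\cite{bn} prove near-optimal welfare for EIP-1559 with patient bidders, assuming that miners always choose maximal blocks of real transactions. See also~\cite{adm,bn2} for multiple resources. Huberman et al.~\cite{hlm} and Levy et al.~\cite{lwz} study the market power of large miners when mining power is chosen in equilibrium, whereas we take it as fixed. To our knowledge, no earlier truthful, prior-free mechanism combines robustness to far-sighted miners with constant fractions of the market-clearing revenue and of the optimal welfare.

The residual monopolist's profit is classical in price competition with capacities~\cite{ks}, and our pool resembles the use of forward contracts to limit market power~\cite{av}. Fake bids by an auctioneer who keeps all the revenue are studied in~\cite{al,kkr}.

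\section{Model}\label{sec:model}

At each time step $t=1,2,\ldots$, one block with $m\ge2$ identical slots is created. Each bidder wants one slot in the step in which he arrives, has a private value in $[1,H]$, and has quasilinear utility. Bids lie in $[0,H]$ and expire after one step. We write $x^+=\max\{x,0\}$ and
\[
s:=m-\sqrt m .
\]

\subsection{Preliminaries}

\begin{definition}[Demand]
A \emph{demand} is a finite atomless measure $D$ on $[1,H]$. Under demand $D$, the values that arrive in each step form an independent Poisson process with intensity $D$. We write $D(q):=D([q,\infty))$ for the expected number of bidders willing to pay $q$. The \emph{market-clearing price} $c(D)$ is the largest $q$ with $D(q)\ge m$, or $0$ if there is none.
\end{definition}

The mechanism does not know $D$, but miners may. We use two standard facts~\cite{lp}. The union of independent Poisson processes with intensities $D$ and $G$ is Poisson with intensity $D+G$. Also, a Poisson process $X$ with intensity $D$ satisfies the Mecke formula $\E\sum_{v\in X}\psi(v,X\setminus\{v\})=\int\E\,\psi(v,X)\,dD(v)$ for measurable $\psi\ge0$.

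Let $u(x):=\E\min\{\mathrm{Poisson}(x),m\}$, and let $\rho(x):=u(x)/x$ with $\rho(0):=1$. The \emph{sales curve} $U(q):=u(D(q))$ is the expected number of slots sold at price $q$. It is continuous and nonincreasing, and $U(H)=0$. The optimal welfare is the expected sum of the $m$ highest values, which equals
\begin{equation}\label{eq:opt}
\opt(D)=\int_0^HU(q)\,dq .
\end{equation}
The \emph{random maximal} allocation rule~\cite{fmps} at price $q$ serves everyone who bids at least $q$ if there are at most $m$ such bidders, and serves $m$ of them chosen uniformly at random otherwise. Its expected welfare is
\begin{equation}\label{eq:wel}
W(D,q):=\rho(D(q))\int_{v\ge q}v\,dD(v)=qU(q)+\rho(D(q))\int_q^HD(v)\,dv .
\end{equation}

\begin{lemma}\label{lem:poisson}
If $u(x)\le m-\sqrt m/2$, then $x\le m$. If $x\le m$, then $\rho(x)\ge1-\frac1{2\sqrt m}\ge\frac12$.
\end{lemma}
\begin{proof}
The derivative $u'(x)=\Pr[\mathrm{Poisson}(x)\le m-1]$ is positive and decreasing, and $u(0)=0$. Thus $u$ is strictly increasing and $\rho$ is nonincreasing. For $N\sim\mathrm{Poisson}(m)$, we have $m-u(m)=\frac12\E|N-m|\le\sqrt m/2$.
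\end{proof}

\subsection{Multi-round game with far-sighted miners}

A \emph{mechanism} has an intended allocation rule, possibly randomized, which maps the chain and the current bids to a block with at most $m$ winners. The block may record other information too. The mechanism also has rules, enforced by the blockchain, that compute from the chain the fees of the winners and nonnegative rewards for the miners of current and past blocks. Pseudonyms are free, so no rule depends on who mined a block or who submitted a bid.

\begin{definition}[Multi-round game]
A \emph{coalition} of miners has \emph{stake} $\sigma\in[0,1]$. Each step proceeds as follows.
\begin{enumerate}
\item Real bidders arrive and bid. The coalition sees their bids and may add fake bids.
\item The coalition is chosen to mine the block with probability $\sigma$, independently of the past and of all real bids.
\item If it is chosen, it publishes any valid block, which may contain further fake bids. Otherwise, another miner applies the intended rule to all bids, real and fake.
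\item The blockchain charges fees and pays rewards.
\end{enumerate}
The coalition's \emph{payoff} is its rewards minus the fees charged to its fake bids. It is \emph{honest} if it submits no fake bids and follows the intended rule. We write $\Gain_T$ for the supremum, over all its strategies, of its expected payoff in the first $T$ steps minus that of honest play.
\end{definition}

\subsection{Mechanism design}

Let $\Wel_T(D)$, $\Fee_T(D)$ and $\Rew_T(D)$ be the expected welfare, fees and rewards per step, averaged over the first $T$ steps, when bidders bid their values and all miners are honest. Our desiderata are as follows.
\begin{itemize}
\item \textbf{Truthful.} For every chain and all bids of the others, bidding one's value maximizes expected utility under the intended rule. Winners pay at most their bids, and losers pay nothing.
\item \textbf{Self-financing.} Cumulative rewards never exceed cumulative fees.
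\item \textbf{$\beta$-robust.} $\Gain_T=o(T)$ for every demand and every stake $\sigma\le\beta$.
\item \textbf{$\theta$-funded.} $\liminf_T\Rew_T(D)\ge\theta s\,c(D)$ for every demand $D$.
\item \textbf{High welfare.} The \emph{welfare ratio} $\inf_{D\ne0}\liminf_T\Wel_T(D)/\opt(D)$ is large.
\end{itemize}

\begin{definition}[Posted-price mechanism; stability]
In a \emph{posted-price mechanism}, the chain determines a price $q_t\in[0,H]$ before step $t$. In a valid block, every winner bids at least $q_t$ and pays $q_t$. The intended winners are those of the random maximal rule. The mechanism is \emph{stable} if for every demand $D$ there is an \emph{equilibrium price} $q^*(D)$ such that $\frac1T\sum_{t\le T}\E|q_t-q^*(D)|\to0$ under honest play.
\end{definition}

Posted-price mechanisms are truthful, because a bid affects its bidder only by accepting or declining $q_t$. For a stable one, the time average of $\E\,\psi(q_t)$ converges to $\psi(q^*)$ for every continuous $\psi$. In particular, $\Wel_T(D)\to W(D,q^*)$ and $\Fee_T(D)\to q^*U(q^*)$.

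\section{The Leveraged Dynamic Posted-Price Mechanism}\label{sec:ldpp}

This section proves Theorem~\ref{thm:main}(a). We define the mechanism for a general payout schedule, since Section~\ref{sec:prop} uses a second one.

\begin{definition}[Payout schedule]
A \emph{payout schedule} is a nondecreasing, $(1/\beta)$-Lipschitz function $g$ on $[0,m]$ with $0\le g(x)\le x$. The \emph{leveraged schedule} is
\begin{equation}\label{eq:g}
g(x):=\frac{\bigl(\min\{x,s\}-(1-b)s\bigr)^+}{\beta}=\Bigl(\theta s-\frac{(s-x)^+}{\beta}\Bigr)^+,\qquad b=\theta\beta<1 .
\end{equation}
\end{definition}
The leveraged schedule is convex on $[0,s]$, vanishes at $0$, and equals $\theta s$ on $[s,m]$. Hence $g(x)\le\theta x$, and it is a payout schedule.

\begin{definition}[Pooled mechanism; LDPP]
The \emph{pooled mechanism} with schedule $g$ is the following posted-price mechanism. Time is divided into epochs, and epoch $j$ has $n_j$ steps and a single price $p_j$.
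\begin{enumerate}
\item \emph{Reports.} Each block lists at most $m$ numbers in $[0,H]$. The intended list consists of the $m$ highest bids, or all bids if there are fewer. Let $\tilde U_j(q)$ be the average, over the blocks of epoch $j$, of the number of listed values that are at least $q$. Let $\tilde U_0:=0$.
\item \emph{Price update rule.} The price $p_j$ is the smallest maximizer over $q\in[0,H]$ of
\begin{equation}\label{eq:update}
q\cdot\bigl(g(\tilde U_{j-1}(q))-\lambda_j\bigr).
\end{equation}
\item \emph{Rewards.} Let $\bar x_j$ be the average number of slots sold per block in epoch $j$. The \emph{pool} $Z_j:=n_jp_j\,g(\bar x_j)$ is paid in equal installments to the miners of the $n_{j+1}$ blocks of the next epoch. The remaining fees are burned.
\end{enumerate}
The default parameters are $n_j=j^2$ and $\lambda_j=m\ln(j+1)/j$. The \emph{leveraged dynamic posted-price} (LDPP) mechanism is the pooled mechanism with the leveraged schedule.
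\end{definition}

The function~\eqref{eq:update} is upper semicontinuous, so $p_j$ exists. The small penalty $\lambda_j\ge0$ breaks near-ties in favor of low prices. The mechanism is self-financing because $g(x)\le x$, and each block stores $O(m)$ numbers. Reports are not verified, and miners may falsify them. Proposition~\ref{prop:probe} removes reports altogether.

\subsection{Incentives for far-sighted miners}

A myopic miner has no reason to deviate, since her immediate reward does not depend on her block. For far-sighted miners, we prove a bound that needs no distributional assumption. Let $N_t(q)$ be the number of real bids of at least $q$ in step $t$. Set $\hat U_0:=0$ and
\[
\hat U_j(q):=\frac1{n_j}\sum_{t\text{ in epoch }j}\min\{N_t(q),m\},\qquad \hat f_j(q):=q\,g(\hat U_j(q)).
\]
Honest reports give $\tilde U_j=\hat U_j$. We write $\|\cdot\|$ for the supremum norm on $[0,H]$. The following sampling bound is proved in Appendix~\ref{app:ldpp}.

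\begin{lemma}\label{lem:dkw}
Under any demand, $\E\|\hat U_j-U\|\le2m/\sqrt{n_j}$. If $n_j=j^2$, then almost surely $\|\hat U_j-U\|\le m\sqrt{\ln j}/j$ for all large $j$.
\end{lemma}

\begin{theorem}\label{thm:gain}
Consider a pooled mechanism with any parameters, and any sequence of real bids. Let the coalition have stake $\sigma\le\beta$ and know the whole sequence in advance. If step $T$ lies in epoch $J$, then
\[
\Gain_T\le H\sum_{j<J}n_j\bigl(2\|\hat U_j-\hat U_{j-1}\|+\lambda_j\bigr).
\]
With the default parameters, $\Gain_T=O(mHT^{2/3}\log T)$ under every demand, with an absolute constant. In particular, the mechanism is $\beta$-robust.
\end{theorem}
\begin{proof}
Fix a strategy, and let $\phi_j$ be the number of fake winners in epoch $j$. A block has at most $\min\{N_t(p_j),m\}$ real winners, so $\bar x_j\le\hat U_j(p_j)+\phi_j/n_j$. Since $g$ is nondecreasing and $(1/\beta)$-Lipschitz,
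\begin{equation}\label{eq:key}
\sigma Z_j-p_j\phi_j\le\sigma n_j\hat f_j(p_j)+\Bigl(\frac\sigma\beta-1\Bigr)p_j\phi_j\le\sigma n_j\max_q\hat f_j(q).
\end{equation}
The right side does not depend on the strategy.

Let $w_j\in[0,1]$ be the fraction of epoch $j+1$ completed by step $T$. The miners of that epoch are drawn after $Z_j$ is fixed, so the coalition's expected reward is $\sigma\sum_{j<J}w_j\E Z_j$. It pays at least $\sum_{j<J}w_jp_j\phi_j$ in fees. By~\eqref{eq:key}, its expected payoff is at most
\begin{equation}\label{eq:cap}
\sigma\sum_{j<J}w_jn_j\max_q\hat f_j(q).
\end{equation}

Now let $p_j$ denote the prices under honest play. Then $Z_j=n_j\hat f_j(p_j)$, so the honest payoff is $\sigma\sum_{j<J}w_jn_j\hat f_j(p_j)$. The update rule gives $\hat f_{j-1}(p_j)\ge\max_q\hat f_{j-1}(q)-\lambda_jH$. Also $\|\hat f_j-\hat f_{j-1}\|\le\frac H\beta\|\hat U_j-\hat U_{j-1}\|$. Therefore
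\[
\max_q\hat f_j(q)-\hat f_j(p_j)\le\frac{2H}\beta\|\hat U_j-\hat U_{j-1}\|+\lambda_jH .
\]
Multiplying by $\sigma w_jn_j$ and summing proves the first bound. With the default parameters, Lemma~\ref{lem:dkw} shows that epoch $j$ contributes $O(mHj\ln(j+1))$ in expectation. The second bound follows because $J=O(T^{1/3})$.
\end{proof}

\noindent\textit{Remark.} If each miner has stake at most $\beta$, honest play is therefore a Nash equilibrium for long-run average payoffs. The theorem also covers discounting, since a discounted payoff is a weighted average over $T$ of the payoffs in the first $T$ steps.

\subsection{Stability}

We show that the realized prices converge, with no concavity or Lipschitz assumption on the demand. The idea is that the penalty $\lambda_j$ vanishes more slowly than the sampling error, so it selects one maximizer consistently. We defer the proof to Appendix~\ref{app:ldpp}.

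\begin{theorem}\label{thm:stable}
Consider a pooled mechanism with the default parameters. Let $q^*$ be the smallest maximizer of $f(q):=q\,g(U(q))$. Under honest play, $p_j\to q^*$ almost surely and $\Rew_T(D)\to f(q^*)$. Thus the mechanism is stable. Moreover, the LDPP mechanism is $\theta$-funded.
\end{theorem}

\subsection{Welfare guarantee at equilibrium}

Since $q^*$ maximizes the pool, lowering the price cannot add sales too quickly. This limits the value of the bidders who are excluded. Recall that $\omega e^{1+\omega}=b/(1-b)$. We have $\omega\le\ell$ because $\ell e^{\ell}\ge e^\ell-1=b/(1-b)$.

\begin{theorem}\label{thm:welfare}
For every demand $D$, the equilibrium price of the LDPP mechanism satisfies
\[
W(D,q^*)\ge\frac{1-1/\sqrt m}{1+\omega}\,\opt(D).
\]
\end{theorem}
\begin{proof}
First, $U(q^*)\le s$. Otherwise, by continuity, a slightly higher price would still have $g(U(q))=\theta s$ and would give a larger $f$. Lemma~\ref{lem:poisson} then gives $\rho^*:=\rho(D(q^*))\ge s/m$. If $f(q^*)=0$, then $q^*=0$ and $W(D,0)=\rho^*\int v\,dD\ge\frac sm\opt(D)$.

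Suppose $f(q^*)>0$, and let $a:=U(q^*)-(1-b)s\in(0,bs]$. For $0<q\le q^*$, the inequality $f(q)\le f(q^*)$ gives
\[
\min\{U(q),s\}\le(1-b)s+\min\{bs,\ aq^*/q\}.
\]
Since $U\le\frac ms\min\{U,s\}$, integrating gives
\[
\int_0^{q^*}U(q)\,dq\le\frac ms\,q^*\Bigl(U(q^*)+a\ln\frac{bs}a\Bigr).
\]
The maximum of $a\ln(bs/a)-\omega a$ over $a>0$ is $bs\,e^{-1-\omega}=\omega(1-b)s$. Hence $a\ln(bs/a)\le\omega U(q^*)$. Using~\eqref{eq:opt}, $U\le D$ and~\eqref{eq:wel}, we conclude that
\[
\opt(D)\le\frac ms(1+\omega)\,q^*U(q^*)+\frac ms\,\rho^*\!\int_{q^*}^HD(v)\,dv\le\frac ms(1+\omega)\,W(D,q^*).\qedhere
\]
\end{proof}

Theorems~\ref{thm:gain}, \ref{thm:stable} and~\ref{thm:welfare} prove Theorem~\ref{thm:main}(a).

\subsection{Discussion}

When demand changes over time, one can use epochs of a fixed length. Theorem~\ref{thm:gain} then bounds the gain in terms of the drift between consecutive epochs. Welfare is high whenever the previous epoch resembles the current demand.

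\begin{proposition}\label{prop:track}
Consider the LDPP mechanism with any parameters under honest play. Suppose $\lambda_j<\theta s$, and let $D$ be a demand whose sales curve satisfies $\|U-\hat U_{j-1}\|\le\sqrt m/2$. Then $W(D,p_j)\ge\bigl(1-b-\frac3{2\sqrt m}\bigr)\opt(D)$.
\end{proposition}

Ferreira et al.~\cite{fmps} require prices to depend on winning bids only. We can meet this requirement by posting trial prices in a vanishing fraction of the steps.

\begin{proposition}\label{prop:probe}
Theorem~\ref{thm:main}(a) also holds for a posted-price mechanism whose prices and rewards depend only on the numbers of slots sold in past blocks.
\end{proposition}

Both proofs are in Appendix~\ref{app:ldpp}.

\section{Limits of Robust Mechanisms}\label{sec:lower}

We now consider general mechanisms. They may record every bid, use lotteries, and move revenue between blocks. Our bounds use one simple deviation.

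\begin{definition}[Imitation]
Let $D$ and $D'=D+G$ be demands. Under demand $D$, the coalition \emph{imitates} $D'$ if it submits in each step an independent Poisson process of fake bids with intensity $G$, and otherwise follows the intended rule.
\end{definition}
The chain is then distributed as under honest play with demand $D'$, independently of who mined each block. A coalition with stake $\beta$ thus receives expected rewards of $\beta\Rew_T(D')$ per step, compared with $\beta\Rew_T(D)$ when it is honest.

\begin{lemma}[Minimum reward]\label{lem:rent}
If a mechanism is truthful, $\beta$-robust and $\theta$-funded, then for every demand $D$ and every $q\in[1,H)$,
\[
\liminf_T\Rew_T(D)\ge q\Bigl(\theta s-\frac{(m-D(q))^+}\beta\Bigr).
\]
\end{lemma}
\begin{proof}
Let $G$ spread mass $(m-D(q))^+$ uniformly on $[q,q+\varepsilon]$. Then $c(D+G)\ge q$. By imitating $D+G$, a coalition with stake $\beta$ receives at least $\beta\theta sq-o(1)$ per step and pays at most $(q+\varepsilon)(m-D(q))^+$. By robustness, the difference is at most $\beta\Rew_T(D)+o(1)$. Let $\varepsilon\to0$.
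\end{proof}

Compare this bound with~\eqref{eq:g}, and note that $(s-U(q))^+\ge(m-D(q))^+-\sqrt m$. On \emph{every} demand, the LDPP mechanism therefore pays miners at most $H\sqrt m/\beta$ more per step than any mechanism covered by the lemma.

A self-financing mechanism must collect this reward from bidders, even when there is room for almost all of them. A truthful mechanism can do so only by turning some bidders away. This gives Theorem~\ref{thm:main}(b), which we restate with an addition.

\begin{theorem}\label{thm:lower}
Fix $\beta$ and $\theta$ with $b<1$. For all large enough $m$ and $H$, every truthful, self-financing, $\beta$-robust and $\theta$-funded mechanism has welfare ratio at most $1/(1+\theta^2\ell/50)$. For $\theta=1$, the bound improves to $(1+o(1))/\ell$ as $\beta\to1$.
\end{theorem}

So for each fixed $\theta$, the loss term $\omega$ of the LDPP mechanism is optimal up to a constant factor, uniformly in $\beta$. For $\theta=1$ and $\beta\to1$, even the leading constant is optimal.

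Next, we show that the $o(T)$ gain in the definition of robustness cannot be replaced by zero. After a run of unusually low bids, the price is low, and a miner can cheaply tell the mechanism that high bids are coming.

\begin{proposition}\label{prop:exact}
Let $H>4$. Consider a stable, self-financing posted-price mechanism with a positive welfare ratio. Suppose $\Gain_T=0$ for stake $\beta$, every demand and every $T$. Then some demand $D$ has $c(D)=H/2$ and $\limsup_T\Rew_T(D)\le4m/\beta$. Thus the mechanism can be $\theta$-funded only for $\theta=O(1/(\beta H))$.
\end{proposition}

We defer both proofs to Appendix~\ref{app:lower}.

\section{Proportional Dynamic Posted-Price Mechanisms}\label{sec:prop}

The LDPP mechanism burns a larger share of the fees when blocks are emptier. We now show that a fixed share cannot give a constant welfare ratio.

\begin{definition}[Proportional mechanism]
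For $\delta\in(0,1]$, a mechanism is \emph{$\delta$-proportional} if $\Rew_T(D)-\delta\,\Fee_T(D)\to0$ for every demand $D$.
\end{definition}
This covers paying all fees to the miner of the block, as in~\cite{fmps}. It also covers paying them forward to later miners and burning a fixed percentage.

\begin{theorem}\label{thm:prop}
There is an absolute constant $C$ such that every stable, $\delta$-proportional, $\beta$-robust posted-price mechanism has welfare ratio at most
\[
\frac{C}{(\beta\delta)^2\ln H}.
\]
Conversely, there is a stable, $\delta$-proportional, $1$-robust posted-price mechanism with welfare ratio at least $1/(1+\ln H)$.
\end{theorem}

This proves Theorem~\ref{thm:main}(c). Within this class, a far-sighted miner of any fixed size costs as much as a monopolist, up to a constant factor. The bound holds for every block size and every update rule whose realized prices converge.

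We defer the proof to Appendix~\ref{app:prop}. It uses a demand with three parts. The first is a crowd of very high bidders, which forces a high price. The second is a thin tail on which revenue grows with the price. The third is an equal-revenue base that has high welfare but yields little revenue at any price. We remove the crowd and then the top of the tail, in steps that each at most halve the fees. We stop while the fees still exceed what the base can yield, so the base is still excluded.

\section{Conclusion}

Miner myopia is not needed for truthful and stable posted prices that fund miners from fees. Robustness to a coalition with stake $\beta$ costs a factor of $1+\Theta(\log\frac1{1-\beta})$ in welfare when miners receive the market-clearing revenue. For stable posted prices, any constant factor requires a change in how miners are paid. Changing the price update rule alone is not enough.

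\subsection{Future work}

We do not know the exact optimal ratio for a given $\beta$, or the right dependence on $\theta$ as $\theta\to0$. Our bidders leave after one step, and it would be interesting to combine far-sighted miners with the patient bidders of~\cite{bn} or the multiple resources of~\cite{adm,bn2}. Finally, the LDPP mechanism is not resistant to side contracts between miners and bidders. Exact resistance is impossible for nontrivial truthful single-block mechanisms with finite blocks~\cite{cs}. How much of it can be recovered over many blocks remains open.

\appendix

\section{Omitted Proofs from Section~\ref{sec:ldpp}}\label{app:ldpp}

\begin{proof}[Proof of Lemma~\ref{lem:dkw}]
Let $Y_{t,k}$ be the $k$-th highest value in step $t$, or $-1$ if there is none. Then $\min\{N_t(q),m\}=\sum_{k=1}^m\mathbf 1[Y_{t,k}\ge q]$. Thus $\hat U_j$ is a sum of $m$ empirical tail functions, each based on $n_j$ independent samples. By the Dvoretzky--Kiefer--Wolfowitz inequality~\cite{massart}, each deviates from its mean by more than $x$ in supremum norm with probability at most $2e^{-2n_jx^2}$. Integrating over $x$ bounds each expected deviation by $\sqrt{\pi/(2n_j)}\le2/\sqrt{n_j}$. For $n_j=j^2$, take $x=\sqrt{\ln j}/j$. A union bound gives failure probability at most $2m/j^2$, and the Borel--Cantelli lemma finishes the proof.
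\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
The function $f$ is continuous, so $q^*$ exists. Let $\eta_j:=2\|\hat f_{j-1}-f\|\le\frac{2H}\beta\|\hat U_{j-1}-U\|$. By Lemma~\ref{lem:dkw}, $\eta_j/\lambda_j\to0$ almost surely. Comparing $p_j$ with $q^*$ in~\eqref{eq:update} gives
\begin{equation}\label{eq:conv}
f(p_j)-\lambda_jp_j\ge f(q^*)-\lambda_jq^*-\eta_j .
\end{equation}
Since $f(p_j)\le f(q^*)$, it follows that $p_j\le q^*+\eta_j/\lambda_j$. Since $\lambda_j$ and $\eta_j$ tend to $0$, it also follows that $f(p_j)\to f(q^*)$. Every limit point of $(p_j)$ is therefore a maximizer of $f$ that is at most $q^*$. So $p_j\to q^*$ almost surely, and stability follows by bounded convergence.

The reward per step in epoch $j+1$ is $\frac{n_j}{n_{j+1}}\hat f_j(p_j)$. It is at most $mH$ and converges to $f(q^*)$ almost surely, so $\Rew_T(D)\to f(q^*)$.

Finally, take the leveraged schedule and suppose $c(D)>0$. Then $U(c(D))\ge u(m)\ge s$ by Lemma~\ref{lem:poisson}. Hence $f(q^*)\ge f(c(D))=\theta s\,c(D)$.
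\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:track}]
Every $q\in(p_j,H]$ has $\hat U_{j-1}(q)<s$. Otherwise, the value of~\eqref{eq:update} at $q$ would be $q(\theta s-\lambda_j)$, which exceeds its value at $p_j$. Since $U$ is continuous and $U(H)=0$, we get $U(p_j)\le s+\sqrt m/2$. Lemma~\ref{lem:poisson} gives $\rho(D(p_j))\ge1-\frac1{2\sqrt m}$.

If $p_j>0$, then~\eqref{eq:update} is positive at $p_j$, because $p_j$ is the smallest maximizer. In that case $\hat U_{j-1}(p_j)>(1-b)s$, so $U(p_j)\ge(1-b)m-\frac32\sqrt m$. Now compare~\eqref{eq:wel} term by term with the bound $\opt(D)\le mp_j+\int_{p_j}^HD(v)\,dv$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:probe}]
Use the leveraged schedule with $n_j=j^3$ and $\lambda_j=mj^{-1/4}$, and drop the reports. After epoch $j$, insert $j^2$ trial steps, in which each of the grid prices $0,H/j,\ldots,(j-1)H/j$ is posted $j$ times. Trial steps pay no rewards, and their fees are burned. For a grid price $q$, let $\tilde U_j(q)$ be the average number of slots sold at $q$ in these steps. Let $p_1=0$, and let $p_{j+1}$ be the smallest maximizer of $q(g(\tilde U_j(q))-\lambda_{j+1})$ on the grid.

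Consider honest play. By Hoeffding's inequality, the probability that some grid price has $|\tilde U_j(q)-U(q)|>m\sqrt{2\ln j/j}$ is at most $2/j^3$, which is summable. Rounding $q^*$ down to the grid reduces $f$ by at most $mH/j$, because $g\circ U$ is nonincreasing. So, almost surely, \eqref{eq:conv} holds with an error $\eta_j=O\bigl(\frac{mH}\beta\sqrt{\ln j/j}\bigr)=o(\lambda_j)$. As before, $p_j\to q^*$.

Trial steps have density zero, $n_j/n_{j+1}\to1$, and $\E\|\hat f_j-f\|\to0$. Hence the mechanism is stable and $\Rew_T(D)\to f(q^*)$. Its funding and welfare guarantees are therefore unchanged. The bound~\eqref{eq:cap} did not use the update rule, so every strategy has expected payoff at most $\sigma Tf(q^*)+o(T)$, uniformly over strategies. Honest play earns $\sigma Tf(q^*)-o(T)$. Thus the mechanism is $\beta$-robust.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:lower}}\label{app:lower}

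\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We choose $Q\in(1-b,1)$ and $\kappa\in(0,1)$ at the end. Set
\[
L:=\ln\frac1Q,\qquad V:=\frac1{\kappa Q},\qquad\gamma:=\frac1Q\Bigl(\theta-\frac{1-Q}\beta\Bigr),\qquad\varepsilon:=\frac1{\sqrt m},
\]
and suppose $H\ge2V$. Let $D$ have density $m/v^2$ on $[1,1/Q]$, together with mass $Qm$ spread uniformly on $[V,(1+\varepsilon)V]$. Its total mass is $m$. The low part has total value $mL$, and the high part has total value between $m/\kappa$ and $(1+\varepsilon)m/\kappa$. By Lemma~\ref{lem:poisson},
\begin{equation}\label{eq:optlb}
\opt(D)\ge W(D,0)\ge(1-\varepsilon)\frac m\kappa(1+\kappa L).
\end{equation}

Fix $T$. Add a bidder with value $v$ to a uniformly random step among the first $T$. Let $x(v)$ be his probability of winning and $\pi(v)$ his expected payment. By the Mecke formula, $\Wel_T(D)=\int vx(v)\,dD$ and $\Fee_T(D)=\int\pi(v)\,dD$. Truthfulness implies that $x$ is nondecreasing and that $\pi(v)\le vx(v)-\int_1^vx(z)\,dz$~\cite{myerson}. Let $\mu$ be the measure on $[1,H]$, of mass at most $1$, with $\mu([1,v])=x(v)$ at all but countably many $v$. At these points, $\pi(v)\le\int_{[1,v]}q\,d\mu(q)$. Since $D$ is atomless, $\Fee_T(D)\le\int qD(q)\,d\mu(q)$.

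Let $y_T:=\mu([1,1/Q])$. We have $qD(q)=m$ on $[1,1/Q]$ and $qD(q)\le(1+\varepsilon)m/\kappa$ above $1/Q$. Therefore
\begin{equation}\label{eq:fw}
\Fee_T(D)\le\frac m\kappa\bigl(1+\varepsilon-(1-\kappa)y_T\bigr),\qquad
\Wel_T(D)\le\frac m\kappa\bigl(1+\varepsilon+y_T\kappa L\bigr).
\end{equation}
Self-financing and Lemma~\ref{lem:rent} with $q=V$ give $\liminf_T\Fee_T(D)\ge\frac m\kappa(\gamma-\varepsilon/Q)$. Hence
\[
\limsup_Ty_T\le y+\frac{\varepsilon(1+1/Q)}{1-\kappa},\qquad\text{where } y:=\frac{1-\gamma}{1-\kappa}.
\]
By~\eqref{eq:optlb} and~\eqref{eq:fw}, the welfare ratio is at most a quantity that does not depend on the mechanism and that tends, as $m\to\infty$, to $1/R$, where
\[
R:=\frac{1+\kappa L}{1+y\kappa L}=1+\frac{(1-y)\kappa L}{1+y\kappa L}.
\]

For the first claim, take $Q=\sqrt{1-b}$. Then $L=\ell/2$ and $\gamma=\theta/(1+Q)$. Take $\kappa=\gamma/2\in[\theta/4,1/2]$. Then $1-y=\kappa/(1-\kappa)\ge\kappa$. Also $y\kappa\le1-\gamma\le Q$, where the last step uses $1-\theta\le1-b=Q^2$. Since $QL\le1/e$,
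\[
R\ge1+\frac{\kappa^2L}{1+1/e}\ge1+\frac{\theta^2\ell}{44}.
\]
This proves the first claim for large $m$.

For the second claim, let $\theta=1$ and $\beta\to1$. Take $Q=(1-\beta)\ell^3$ and $\kappa=1-1/\ell$. Then $1-\gamma=\frac{(1-\beta)(1-Q)}{\beta Q}\le\frac1{\beta\ell^3}$, so $y\le\frac1{\beta\ell^2}$. Since $L=\ell-3\ln\ell$, we get $R=(1-o(1))\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Let $D_0$ spread mass $m$ uniformly on $[1,2]$, and let $G$ spread mass $m$ uniformly on $[H/2,H]$. Then $D:=D_0+G$ has $c(D)=H/2$. Let $\bar q_t$ be the expected price in step $t$ under $D_0$. The welfare ratio is positive, so $\frac1T\sum_{t\le T}\bar q_t\to q^*(D_0)\le2$.

Fix $T$. Let $R_t$ be the expected total reward in the first $T$ steps under honest play, when the demand is $D_0$ in steps $1,\ldots,t$ and $D$ afterward. Under demand $D$, consider the event that no real bid above $2$ arrives in steps $1,\ldots,t$. It has positive probability, and conditional on it the bids in those steps are distributed as under $D_0$. On this event, let the coalition add a Poisson process of fake bids with intensity $G$ in step $t$. In all other respects, let it be honest.

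Conditional on the event, this strategy changes the coalition's expected reward from $\beta R_t$ to $\beta R_{t-1}$, at an expected cost of at most $m\bar q_t$. Since $\Gain_T=0$, we have $R_{t-1}-R_t\le m\bar q_t/\beta$. Self-financing gives $R_T\le m\sum_{t\le T}\bar q_t$. Summing over $t$,
\[
\Rew_T(D)=\frac{R_0}T\le m\Bigl(1+\frac1\beta\Bigr)\frac1T\sum_{t\le T}\bar q_t\le\frac{4m}\beta+o(1).\qedhere
\]
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:prop}}\label{app:prop}

\begin{proof}[Proof of Theorem~\ref{thm:prop}]
For the converse, use the pooled mechanism with $\beta=1$ and $g(x)=\delta x$. By Theorems~\ref{thm:gain} and~\ref{thm:stable}, it is $1$-robust, stable and $\delta$-proportional. Its equilibrium price maximizes $qU(q)$. Let $M$ be this maximum. Then $W(D,q^*)\ge M$. Also $U(q)\le M/q$ for $q\ge1$ and $U(q)=U(1)\le M$ for $q\le1$. By~\eqref{eq:opt}, $\opt(D)\le M(1+\ln H)$.

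For the upper bound, fix a mechanism as in the statement, and let $\alpha:=\beta\delta$. For a demand $D$ with equilibrium price $q^*$, write $F(D):=q^*u(D(q^*))$ and $W(D):=W(D,q^*)$ for the limiting fees and welfare. We use the following consequence of robustness:
\begin{equation}\label{eq:half}
\text{if } D'=D+G \text{ and } G(q)\le\tfrac\alpha2D'(q) \text{ at } q=q^*(D'),\quad\text{then } F(D)\ge\tfrac12F(D').
\end{equation}
Indeed, let a coalition with stake $\beta$ imitate $D'$ under demand $D$. Its limiting payoff per step is $\alpha F(D')-qG(q)\rho(D'(q))\ge\frac\alpha2F(D')$. Honest play gives $\alpha F(D)$.

Let $K:=\ln H$, and suppose for contradiction that the welfare ratio exceeds $r:=C/(\alpha^2K)$, where $C>2^{15}$ is a large constant. Then $r<1$, so $K>C$ and $1/\alpha\le\sqrt K$. Set $P:=e^{\alpha K/4}$, so that $e^{\sqrt K/4}\le P\le H^{1/4}$. If $C$ is large enough, these bounds imply
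\begin{equation}\label{eq:large}
K+\sqrt H\le H,\qquad(e/2)^K>16K^2,\qquad P\ge\frac{2048K}\alpha,\qquad\Bigl(\frac{2048}\alpha\Bigr)^2P<\frac H{2K}.
\end{equation}

Define
\[
h(q):=\frac mq+\frac m{\sqrt{Pq}},
\]
and let $B$ be the demand with density $-h'$ on $[1,H]$. The two terms of $h$ are the base and the tail. Note that $qB(q)\le2m$ for all $q\le P$. Let the crowd $A$ consist of mass $m$ spread uniformly on $[H/2,H]$ and mass $Km$ spread uniformly on $[\frac H{2K},\frac HK]$. The total value of $A$ is at most $2mH$, and that of $B$ is at most $m(K+\sqrt H)\le mH$.

\smallskip\noindent\textbf{Step 1: the fees on $A+B$ are large.} We have $\opt(A+B)\ge\frac H2u(m)\ge\frac{mH}4$. At a price below $\frac H{2K}$, a mass of at least $Km$ is willing to pay, so $\rho\le1/K$. The welfare at such a price is at most $3mH/K<r\,\opt(A+B)$. Hence $q^*(A+B)\ge\frac H{2K}$. The expected number of slots sold at this price is at least $W(A+B)/H\ge rm/4\ge2m/K$. Thus $F(A+B)\ge mH/K^2$.

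\smallskip\noindent\textbf{Step 2: thinning the crowd.} Let $D_i:=(1-\alpha/2)^iA+B$ and $J:=\lceil K\rceil$. As measures, $D_i-D_{i+1}\le\frac\alpha2D_i$. By~\eqref{eq:half} and~\eqref{eq:large},
\[
F(D_J)\ge2^{-K-1}\,\frac{mH}{K^2}>8m .
\]
The part of $A$ that remains in $D_J$ has mass at most
\begin{equation}\label{eq:left}
2Km\,e^{-\alpha K/2}=\frac{2Km}{P^2}\le\frac{\alpha m}{1024P}.
\end{equation}

\smallskip\noindent\textbf{Step 3: trimming the tail.} To \emph{trim} a demand $D$ is to delete its highest values, with total mass $\frac\alpha2D(q^*(D))$. By~\eqref{eq:half}, a trim at most halves $F$. Start from $D_J$ and trim repeatedly. While $F>8m$, each trim deletes mass at least $4\alpha m/H$. So after finitely many trims we reach a first demand $D'$ with $F(D')\le8m$. Let $D''$ be the result of trimming $D'$. Then
\[
4m<F(D')\le8m,\qquad F(D'')>2m .
\]
The demands $D'$ and $D''$ are the restrictions of $D_J$ to intervals $[1,V']$ and $[1,V'']$, with $V'\ge V''$. We have $V''>P$. Otherwise $D''$ would be a part of $B$ lying in $[1,P]$, and its fees would be at most $2m$.

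Thus both demands dominate the demand with density $m/v^2$ on $[1,P]$, which has mass at most $m$ and total value $m\ln P$. By~\eqref{eq:opt}, $\opt$ is monotone in the demand. Lemma~\ref{lem:poisson} and~\eqref{eq:wel} at price $0$ then give
\begin{equation}\label{eq:optbig}
\opt(D')\ge\opt(D'')\ge\frac{m\ln P}2=\frac{\alpha Km}8 .
\end{equation}

\smallskip\noindent\textbf{Step 4: one of the two demands has low welfare.} Let $q:=q^*(D')$.

\smallskip\noindent\textit{Case 1: $q\ge1024P$.} Here $u(D'(q))\le8m/q<m/2$. By Lemma~\ref{lem:poisson}, $D'(q)\le16m/q$. On the other hand, $h(q)\ge\frac mq\sqrt{q/P}\ge32m/q$. The fees are positive, so $q<V'$ and $D'(q)\ge h(q)-h(V')$. Together, these give $h(V')\ge h(q)/2\ge h(4q)$, so $V'\le4q$. Every winner therefore has a value of at most four times the price, and
\[
W(D')\le4F(D')\le32m .
\]

\smallskip\noindent\textit{Case 2: $q<1024P$.} Here $D'(q)\ge F(D')/q>\frac m{256P}$. The last trim thus deletes mass at least $\frac{\alpha m}{512P}$, all of it above $V''$. By~\eqref{eq:left}, at least $\frac{\alpha m}{1024P}$ of this mass belongs to $B$. Since $V''>P$,
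\[
\frac{\alpha m}{1024P}\le h(V'')\le\frac{2m}{\sqrt{PV''}},\qquad\text{so}\qquad\sqrt{V''/P}\le\frac{2048}\alpha .
\]
By~\eqref{eq:large}, $V''<\frac H{2K}$, so $D''$ is a part of $B$. Its fees exceed $2m$, so its equilibrium price exceeds $P$. Therefore
\[
W(D'')\le\int_P^{V''}v\,dB(v)=m\ln\frac{V''}P+m\Bigl(\sqrt{V''/P}-1\Bigr)\le2m\sqrt{V''/P}\le\frac{4096m}\alpha .
\]

In both cases, \eqref{eq:optbig} gives a demand on which the mechanism obtains at most a $2^{15}/(\alpha^2K)<r$ fraction of the optimal welfare. This is a contradiction.
\end{proof}

\end{document}
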